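\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sm}{\setminus}
\newcommand{\C}{\mathcal C}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1:} \emph{#2}\par\smallskip}

\begin{document}
\title{A proof of the Conforti--Rao conjecture on balanced graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Conforti and Rao (1992) that every balanced bipartite graph with at least one edge has an edge that is not the unique chord of a cycle. Equivalently, every nonzero balanced $0,1$ matrix has a $1$ that can be changed to $0$ without destroying balancedness. The proof applies to all balanceable graphs with no hole of length 6. We also show that the extension of the conjecture to balanceable graphs proposed by Conforti, Cornu\'ejols and Vu\v skovi\'c is false as stated.
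\end{abstract}

\section{Introduction}

A \emph{hole} is a chordless cycle of length at least 4, and a \emph{$k$-hole} is a hole of length $k$. A bipartite graph is \emph{balanced} if the length of each of its holes is divisible by 4. Taking rows and columns as vertices and ones as edges, these graphs represent the balanced $0,1$ matrices of Berge~\cite{berge}. More generally, a bipartite graph is \emph{balanceable} if its edges can be given weights $\pm1$ so that the weight of each hole is divisible by 4~\cite{truemper}. See~\cite{survey} for a survey. The following problem is Conjecture~6.11 in Cornu\'ejols' book~\cite{book}.

\begin{conjecture}[Conforti and Rao~\cite{cr}]\label{cr}
Every balanced graph with at least one edge has an edge that is not the unique chord of a cycle.
\end{conjecture}

Let $R_{10}$ be the cycle of length 10 together with its five long diagonals. It is balanceable, and each of its edges is the unique chord of a cycle. This suggested the following extension.

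\begin{conjecture}[Conforti, Cornu\'ejols and Vu\v skovi\'c~\cite{survey}]\label{ccv}
If every edge of a balanceable graph is the unique chord of a cycle, then every edge belongs to some $R_{10}$.
\end{conjecture}

Conjecture~\ref{cr} holds when all holes have length 4, by a theorem of Golumbic and Goss~\cite{gg}. Aboulker, Radovanovi\'c, Trotignon, Trunck and Vu\v skovi\'c~\cite{arttv} proved both conjectures for graphs with no 4-hole and for graphs of maximum degree at most 3. We know of no later progress.

We prove Conjecture~\ref{cr} in full (Corollary~\ref{main-cor}). The proof works in the larger class $\C$ of balanceable graphs with no 6-hole, and it finds the required edge away from any prescribed edge (Theorem~\ref{main}). We also disprove Conjecture~\ref{ccv} (Theorem~\ref{counter}). Our theorem does not apply to graphs with 6-holes, some of which are covered by~\cite{arttv}.

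We study a minimal nontrivial component left by deleting the neighborhood of an edge. This develops the minimally-sided double star cutsets of~\cite{arttv}. A similar induction hypothesis is used to find bisimplicial vertices in even-hole-free graphs~\cite{achrs,cs-bis}. The main difficulty is that, once 4-holes are allowed, the cutsets given by the decomposition theorem (Section~\ref{s:dec}) may cut off only vertices whose neighborhood is contained in that of another vertex. Section~\ref{s:dom} contains parity lemmas that locate cutsets near a cycle with a unique chord. They follow the approach of Chudnovsky and Seymour~\cite{cs}, who used such cycles, under the name dominoes, to find double star cutsets. Section~\ref{s:pieces} applies these lemmas to a minimal component. Section~\ref{s:red} treats components with no nested neighborhoods, and Section~\ref{s:main} reduces the general case to that one.

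\subsection*{Terminology}

Graphs are finite, simple and bipartite, and the two classes of the bipartition are called \emph{colors}. All paths are chordless, and $P^*$ denotes the interior of a path $P$. For a vertex set $S$, $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$. We write $N[uv]$ for $N[\{u,v\}]$. The set $S$ \emph{sees} the vertices of $N(S)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

We write $p\preceq q$, and say that $q$ \emph{dominates} $p$, if $N(p)\subseteq N(q)$. The domination is \emph{strict} if the inclusion is. Two vertices are \emph{comparable} if one dominates the other. A vertex is \emph{dominated} if some other vertex dominates it.

A \emph{domino with chord $uv$} consists of an edge $uv$ and two anticomplete paths $P_1,P_2$, its \emph{sides}, such that $P_i\cup\{u,v\}$ induces a hole for $i=1,2$. Unless stated otherwise, the ends of $P_i$ are named $a_i\in N(u)$ and $b_i\in N(v)$. A side is \emph{short} if it is a single edge. The domino is \emph{small} if both sides are short, and \emph{big} if neither is. An edge is \emph{bad} if it is the chord of a domino, that is, the unique chord of a cycle. Otherwise it is \emph{good}.

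\section{Decomposition theorems}\label{s:dec}

A balanceable graph contains no odd wheel and no odd 3-path configuration~\cite{truemper}. We use these facts in the following form.
\begin{itemize}
\item[(F1)] If a vertex outside a hole has at least two neighbors on it, then it has an even number of them.
\item[(F2)] If three pairwise anticomplete connected sets all see two vertices of different colors, then these two vertices are adjacent.
\end{itemize}

A graph is \emph{basic} if all vertices of one color have degree at most 2. An \emph{extended star} centered at $z$ is a set $T\cup A\cup R$ such that $z\in T$, $A\cup R\subseteq N(z)$, $T$ is complete to $A$, and $|A|\ge2$ if $|T|\ge 2$. It is a \emph{star} if $T=\{z\}$, and a \emph{cutset} if its deletion leaves a disconnected graph.

A \emph{2-join} is a partition $(V_1,V_2)$ of the vertex set, with disjoint nonempty sets $A_i,B_i\subseteq V_i$, such that $A_1$ is complete to $A_2$, $B_1$ is complete to $B_2$, and no other edge joins $V_1$ to $V_2$. Moreover, each $G[V_i]$ must contain a path from $A_i$ to $B_i$, and must not be a path if $|A_i|=|B_i|=1$. The side $V_1$ is \emph{minimal} if no proper subset of it is a side of a 2-join. The \emph{block} $G_1$ is obtained from $G[V_1]$ by adding a \emph{marker path} from a new vertex $\alpha$ complete to $A_1$ to a new vertex $\beta$ complete to $B_1$. The marker path has length 4 or 5, with the parity of a path from $A_2$ to $B_2$. For \emph{6-joins} we refer to~\cite{arttv}; all we need is that a graph with a 6-join contains a 6-hole.

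The next theorem combines results of Conforti, Cornu\'ejols, Kapoor and Vu\v skovi\'c~\cite{cckv1} (extending~\cite{ccr}), Conforti and Rao~\cite{cr-strong} and Yannakakis~\cite{yan}; see~\cite[Section~2]{arttv}.

\begin{theorem}\label{dec}
A connected balanceable graph with no extended star cutset is basic, or is $R_{10}$, or has a 2-join or a 6-join.
\end{theorem}

\begin{lemma}[\cite{cckv2,tv}; Lemmas 3.1 and 3.3 in~\cite{arttv}]\label{2join}
Let $G$ be a connected balanceable graph with no star cutset and no 6-join, and let $V_1$ be a minimal side of a 2-join of $G$. Then $|A_1|,|B_1|\ge2$, and $G_1$ is balanceable and has no star cutset, no 2-join and no 6-join.
\end{lemma}

\section{Dominoes}\label{s:dom}

In this section $G\in\C$, and $\sigma$ is a $\pm1$ weighting of its edges under which every hole has weight $0\pmod 4$.

\begin{lemma}\label{mono}
If $u'v'$ is a bad edge, $u'\preceq u$ and $v'\preceq v$, then $uv$ is a bad edge.
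\end{lemma}
\begin{proof}
It suffices to treat the case $v'=v$, $u'\ne u$. In a domino with chord $u'v$, both sides contain a neighbor of $u$, so $u$ lies on neither. Replace each $P_i$ by its subpath from $b_i$ to the nearest neighbor of $u$.
\end{proof}

\begin{lemma}\label{big}
For a big domino with chord $uv$ the following hold.
\begin{enumerate}[(i)]
\item No vertex outside $N[uv]$ has neighbors in both $P_1^*$ and $P_2^*$.
\item If $P_1^*$ and $P_2^*$ lie in the same component of $G\sm N[uv]$, then some vertex outside $N[uv]$ is adjacent to both $a_1,a_2$ or to both $b_1,b_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=q_1\ldots q_k$ be a shortest path of $G\sm N[uv]$ such that $q_1$ has a neighbor in $P_1^*$ and $q_k$ has one in $P_2^*$. If there is none, both statements hold. A \emph{crossing} is a pair $s<t$ such that $q_s$ is adjacent to $a_2$ or $b_2$, and $q_t$ is adjacent to $a_1$ or $b_1$.

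Suppose there is no crossing. Choose $j$ so that $a_2,b_2$ have no neighbor on $Q$ before $q_j$, and $a_1,b_1$ have none after it. Join each of $a_1,b_1$ to $q_j$ by a path through $P_1^*\cup\{q_1,\ldots,q_{j-1}\}$, and each of $a_2,b_2$ to $q_j$ by a path through $P_2^*\cup\{q_{j+1},\ldots,q_k\}$. These paths close $a_1uvb_2$, $a_2uvb_1$, $a_1ua_2$ and $b_1vb_2$ into holes $H_1,\ldots,H_4$. But
\[\sigma(H_1)+\sigma(H_2)-\sigma(H_3)-\sigma(H_4)=2\sigma(uv),\]
a contradiction. So there is a crossing $s<t$, and (i) follows.

Suppose $q_s$ is adjacent to $a_2$ and $q_t$ to $b_1$. If $t=s+1$, then $ua_2q_sq_tb_1v$ is a 6-hole. Otherwise the sets $P_1^*\cup\{q_1,\ldots,q_s\}$, $P_2^*\cup\{q_t,\ldots,q_k\}$ and $\{u,v\}$ contradict (F2) for $a_2,b_1$. By symmetry we may therefore assume that $q_s$ is adjacent to $a_2$ and that $q_t$ is the last neighbor of $a_1$ on $Q$. By (F2) for $a_1,b_1$, the vertex $b_1$ has no neighbor in $Q\sm q_1$. Similarly $b_2$ has none in $Q\sm q_k$. So there is a path $R$ from $b_1$ to $b_2$, with interior in $P_1^*\cup Q\cup P_2^*$, that contains $Q$. The vertex $a_2$ has an even number of neighbors on the hole $R\cup\{v\}$, because a unique neighbor would be joined to $v$ by a third path through $a_2,u$, contrary to (F2).

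Assume that (ii) fails. The same argument then gives:
\begin{itemize}
\item[$(*)$] If a hole contains $a_i$ and no other vertex of $N[uv]$, then $a_{3-i}$ has an even number of neighbors on it.
\end{itemize}
Take the path in $P_1^*\cup Q$ from the neighbor of $a_1$ on $P_1$ to $q_t$, and cut it at the neighbors of $a_1$. Applying $(*)$ to each part shows that $a_2$ has an even number of neighbors in $q_1\ldots q_t$. Hence it has an even number on $R$ after $q_t$. By (F1) for the hole $ua_1q_tRb_2v$, this number is zero. So the last neighbor of $a_2$ on $R$ is some $q_l$ with $l<t$. By $(*)$ for the hole through $a_2q_l\ldots q_k$ and $P_2^*$, the vertex $a_1$ has a positive even number of neighbors on $Q$ after $q_l$. Now $a_1$ and the hole $ua_2q_lRb_2v$ contradict (F1).
\end{proof}

\begin{lemma}\label{sector}
Let $habp$ be a path, and let $S$ be a path of $G\sm N[ab]$ with an end $n\in N(h)$. Let $E$ be a connected subset of $G\sm N[\{h,a,b\}]$ that sees $n$ and $p$ and is anticomplete to $S\sm n$. Then $S\sm n$ does not see both $h$ and $p$.
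\end{lemma}
\begin{proof}
Take a counterexample with $S$ shortest. Suppose first that the other end of $S$ is the only neighbor of $p$ on $S$. Then $E\cup\{n\}$, $\{a,b\}$ and the part of $S$ starting at the last neighbor of $h$ contradict (F2) for $h,p$.

So the other end of $S$ is the only neighbor of $h$ in $S\sm n$. If $p$ has at least two neighbors on $S$, then the two end segments of $S$ and $\{a,b\}$ contradict (F2) for $h,p$. So $p$ has a unique neighbor $t$ on $S$. It is joined to $n$ along $S$, through $h$, and through $p$ and $E$. By (F2), $t$ is adjacent to $n$, and $hntpba$ is a 6-hole.
\end{proof}

The next lemma is our main source of cutsets.

\begin{lemma}\label{sep}
Consider a domino with chord $uv$, and a vertex $z\notin N(v)$ that is adjacent to $a_1$ and $a_2$ and has no neighbor in $P_2^*$. Then $b_1$ and $b_2$ lie in different components of $G\sm N[ua_1]$.
\end{lemma}
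\begin{proof}
Call the neighbors of $z$ \emph{red}. There is a red vertex in $P_1^*$, since otherwise $u$ has three neighbors on the hole $P_1\cup P_2\cup\{v,z\}$. So by (F1), $P_1^*$ has an odd number of red vertices. The same holds for any path starting at $a_1$ that can replace $P_1$ in the domino. Let $c$ be the neighbor of $a_1$ on $P_1$, and put $P=P_1\sm\{a_1,c\}$. The red vertices of $P_1^*$ lie in $P\sm b_1$.

Suppose the lemma fails. Let $Q=q_1\ldots q_k$ be a shortest path of $G\sm N[ua_1]$ such that $q_1$ has a neighbor in $P_1\sm a_1$ and $q_k$ has one in $P_2\sm a_2$. Put $F=Q\cup (P_2\sm a_2)$. The vertex $q_1$ has a neighbor in $P$, for otherwise $P$, $\{a_1,u\}$ and $F$ contradict (F2) for $c,v$. Let $R_v$ and $R_a$ be paths from $q_1$ to $v$ and to $a_2$ with interiors in $F$. Let $L_1$ be the path from $a_1$ to $q_1$ with interior in $P_1$.

\medskip\noindent\textbf{Case 1:} $Q\sm q_1$ has no red vertex.

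Suppose $b_1$ is the only neighbor of $q_1$ in $P$. Then $q_1$ is adjacent to neither $c$ nor $z$, as either would close $q_1b_1vua_1$ into a 6-hole. So $z$ and the hole $\{u\}\cup P_1\cup R_a$ contradict (F1).

Hence $b_1\notin L_1$, and there is a path $L_2$ from $z$ to $q_1$ with interior in $P\sm b_1$. The sets
\begin{align*}
H_1&=\{u\}\cup L_1\cup R_v,& H_2&=\{u,a_1\}\cup L_2\cup R_v,\\
H_3&=\{u\}\cup L_1\cup R_a,& H_4&=L_2\cup R_a
\end{align*}
and $H_5=\{u,a_1,z,a_2\}$ induce holes. But
\[\sigma(H_1)-\sigma(H_2)-\sigma(H_3)+\sigma(H_4)+\sigma(H_5)=2\sigma(za_2),\]
a contradiction.

\medskip\noindent\textbf{Case 2:} The last red vertex of $Q$ is $q_j$, with $j\geq2$.

Apply Lemma~\ref{sector} to the path $za_1uv$ and $E=F\sm\{q_1,\ldots,q_j\}$. It shows that no path of $P\cup\{q_1,\ldots,q_j\}$ starting at $q_j$ contains both a second red vertex and a neighbor of $v$. Taking such a path to $b_1$, we see that $q_j$ is the only red vertex of $Q$, and that $P$ has no red vertex from the last neighbor of $q_1$ onwards. Taking such a path to a red vertex of $P$, we see that $v$ has no neighbor in $q_1\ldots q_j$, and that $b_1\notin L_1$.

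We claim that $L_1^*$ has an odd number of red vertices. This is clear if $q_1$ has only one neighbor on $P_1$. Otherwise $q_1$ is joined to $v$ through $a_1$ and $u$, through $b_1$, and through $F\sm q_1$. By (F2) it has the color of $v$, so it is not adjacent to $a_2$. Thus $P_1$ can be rerouted through $q_1$ in the domino, and the claim follows. Now $z$ and the hole $\{u\}\cup L_1\cup R_v$ contradict (F1).
\end{proof}

\begin{lemma}\label{small}
Consider a small domino with chord $uv$, and a path $R$ from $a_1$ to $a_2$ with interior in $G\sm N[uv]$. Then for some $\{i,j\}=\{1,2\}$, the vertex $b_i$ and the neighbor $r$ of $a_i$ on $R$ lie in different components of $G\sm N[ua_j]$, and $r\not\preceq u$.
\end{lemma}
\begin{proof}
If $R^*$ sees neither $b_1$ nor $b_2$, then $u$ has three neighbors on the hole $R\cup\{b_1,v,b_2\}$. If it sees both, take a shortest subpath seeing both. By color, this subpath avoids the ends of $R^*$. So it closes $b_1a_1ua_2b_2$ into a hole on which $v$ has three neighbors. Hence $R^*$ sees $b_j$ and not $b_i$, for some $\{i,j\}=\{1,2\}$. In particular $|R^*|\ge3$, so $r\not\preceq u$. Apply Lemma~\ref{sep}, with $z=b_j$, to the domino with chord $ua_i$ and sides $R\sm a_i$ and $vb_i$.
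\end{proof}

The remaining lemmas of this section concern dominated vertices.

\begin{lemma}\label{valley}
If $n_1wnw'n_2$ is a path and $w,w'\preceq h$, then no component of $G\sm N[hn]$ sees both $n_1$ and $n_2$.
\end{lemma}
\begin{proof}
Otherwise the path extends to a hole on which $h$ has three neighbors.
\end{proof}

\begin{lemma}\label{wheel}
Let $haba'$ be a 4-hole, and let $s\preceq h$ be adjacent to $a$ and not to $a'$. Let $P=a'r\ldots s$ be a path with interior in $G\sm N[ab]$. Then the component of $G\sm N[ha]$ containing $r$ sees no vertex of $N(s)\sm N(b)$.
\end{lemma}
\begin{proof}
Let $E$ be the component of $G\sm N[\{h,a,b\}]$ containing $r$. It sees no vertex of $N(s)\sm N(b)$, since otherwise $saba'$ extends to a hole on which $h$ has three neighbors. So it suffices to show that $E$ is a component of $G\sm N[ha]$. If not, $E$ sees some $p\in N(b)\sm N(h)$.

Let $n$ be the last vertex of $P$ in $N[E]$; then $n\in N(h)\cap P^*$. Let $S$ be the part of $P^*$ from $n$ onwards. By (F1) for a hole through $saba'$, $E$ and $S$, the vertex $h$ has a positive even number of neighbors in $S$. If $p$ had no neighbor in $S$, then $h$ and a hole through $sabp$, $E$ and $S$ would contradict (F1). So $S\sm n$ sees $h$ and $p$, contrary to Lemma~\ref{sector}.
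\end{proof}

\begin{lemma}\label{open}
Let $\{h\}$, $S$, $L$, $K$ be disjoint vertex sets such that $L\subseteq N(h)$, and $K$ is connected, is anticomplete to $S\cup\{h\}$ and sees every vertex of $L$. Let $G'$ be an induced subgraph containing $S\cup L\cup\{h\}$ in which $N(S)\subseteq L\cup\{h\}$. Let $G^*$ be obtained from $G'$ by deleting the edges between $h$ and $S$. Then $G^*\in\C$. In particular, two vertices of $S$ with a common neighbor in $S$ have nested neighborhoods in $L$.
\end{lemma}
\begin{proof}
Let $H$ be a hole of $G^*$ that is not a hole of $G$. It consists of $h$ and a path $R$ with ends $n,n'\in L$ and interior in $S$, and $h$ has a neighbor in $R^*$ in $G$. Let $R'$ be a path from $n$ to $n'$ through $K$. Then $H_1=R\cup R'$ and $H_2=R'\cup\{h\}$ are holes of $G$, so
\[\sigma(H)=\sigma(H_1)-\sigma(H_2)+2\sigma(hn)+2\sigma(hn')\equiv0\pmod4.\]
By (F1) for $H_1$, the vertex $h$ has at least four neighbors on $R$ in $G$. So $H$ has length at least 8. Two vertices violating the last statement would give a 6-hole of $G^*$ through $h$.
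\end{proof}

\section{Minimal pieces}\label{s:pieces}

A \emph{piece} of an edge $xy$ is a component of $G\sm N[xy]$ with at least two vertices. A piece is \emph{minimal} if no proper subset of it is a piece of any edge. In this section $G\in\C$, and $D$ is a minimal piece of $xy$. Put
\[X=N(D)\cap N(x),\qquad Y=N(D)\cap N(y),\qquad G_D=G[N[D]\cup\{x,y\}].\]
Every vertex of $G_D\sm D$ has a neighbor in $\{x,y\}$. Hence \emph{a vertex of $G_D$ that is dominated by a vertex of $D$ belongs to $D$}; we use this without further mention. For an edge $uv$ of $D$, let $K_{uv}$ be the component of $G_D\sm N[uv]$ containing $x$ and $y$.

\begin{lemma}\label{piece}
\begin{enumerate}[(i)]
\item If $uv$ is an edge of $D$, then every vertex of $G_D\sm N[uv]$ lies in $K_{uv}$ or is dominated by $u$ or $v$.
\item Let $u\in D$ and $p,q\in N(u)$, with $p\in D$ or $q\in D$. If two neighbors of $q$ in $G_D$ lie in different components of $G\sm N[up]$, then $u$ dominates one of them.
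\item Consider a small domino of $G_D$ with chord $uv$, where $u\in D$, and $v\in D$ or $a_1\in D$. If a component of $G_D\sm N[uv]$ sees $a_1$ and $a_2$, then $u$ dominates $b_1$ or $b_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Any other component of $G_D\sm N[uv]$ is a proper subset of $D$ and a component of $G\sm N[uv]$. So it is a single vertex.

(ii) If $p\in D$, use (i). Otherwise we may assume $p\in X$ and $q\in D$. Both components see $q$, so by (F2) one of them, $F$, does not see $x$. As $y\notin N[up]$, the set $F$ avoids $N[xy]$. Thus $F\subsetneq D$, and $F$ is a single vertex.

(iii) One of $a_1,a_2$ is in $D$, since otherwise $v\in D$ and $x$ or $y$ closes $a_1b_1vb_2a_2$ into a 6-hole. Apply Lemma~\ref{small}, and then (ii) with $p=a_j$ and $q=a_i$.
\end{proof}

An edge $uv$ of $D$ is \emph{low} if $u$ strictly dominates no neighbor of $v$, and $v$ strictly dominates no neighbor of $u$. For every edge $uv$ of $D$ there is a low edge $u'v'$ of $D$ with $u'\preceq u$ and $v'\preceq v$: take one with minimum degree sum. In a domino with a low chord $uv$, we have $a_i\not\preceq v$ and $b_i\not\preceq u$ for $i=1,2$.

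\begin{lemma}\label{low}
A domino of $G$ whose chord is a low edge $uv$ of $D$ has a short side, and satisfies $N(a_1)\cap N(a_2)\subseteq N(v)$ and $N(b_1)\cap N(b_2)\subseteq N(u)$.
\end{lemma}
\begin{proof}
Suppose $z\notin N(v)$ is adjacent to $a_1$ and $a_2$. By Lemma~\ref{big}(i), or trivially if a side is short, we may assume that $z$ has no neighbor in $P_2^*$. By Lemmas~\ref{sep} and~\ref{piece}(ii), $u$ dominates $b_1$ or $b_2$, a contradiction. This proves the first inclusion, and the second is symmetric.

Suppose the domino is big. If $P_i^*$ avoided $D\cup N[xy]$, then $a_i,b_i\in N(D)$, and the sets $P_i^*$, $\{u,v\}$, $\{x,y\}$ would contradict (F2). So, by Lemma~\ref{piece}(i), both $P_1^*$ and $P_2^*$ lie in the component of $G\sm N[uv]$ containing $x$ and $y$. Now Lemma~\ref{big}(ii) contradicts the two inclusions.
\end{proof}

We end with a construction that will be used twice. Let $h\in N[D]$ have all its neighbors in $G_D$ and dominate neither $x$ nor $y$. For $p,q\in N(h)$, write $p\le_h q$ if $h$ dominates every vertex of $N(p)\sm N(q)$. This is a preorder, and $p\le_h q\in D$ implies $p\in D$. A \emph{cone with apex $h$} is a pair $(a,a')$ such that $a\in D$, $a\le_h a'$, and $a$ has a neighbor in $D\sm N(a')$.

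If $h$ is the apex of a cone, choose such a cone with $a$ minimal under $\le_h$. Define:
\begin{itemize}
\item $U=\{q: a\le_h q\}$ and $Q=\{q\in U:q\le_h a\}$;
\item $T$, the set of vertices complete to $U$, and $W=N(Q)\sm T$;
\item $D'$, the component of $G[Q\cup(W\cap D)]$ containing $a$;
\item $L=N(D')\cap N(h)$.
\end{itemize}
Then $h\in T$, $D'\subseteq D$ and $|D'|\ge2$. Moreover:
\begin{itemize}
\item[(C1)] The vertex $h$ strictly dominates every vertex of $W$. Every connected subset of $G\sm N[ha]$ with at least two vertices is anticomplete to $Q\cup W$.
\item[(C2)] No $n\in L$ satisfies $n\le_h a$.
\end{itemize}
Indeed, (C1) is immediate from the definitions. For (C2), $n$ has a neighbor in $W\cap D'$, which is nonadjacent to some $q'\in U$. If $n\le_h a$, then $(n,q')$ is a cone. So $n\in Q$ by the choice of $a$, and $n\in D'$, a contradiction.

\section{Reduced pieces}\label{s:red}

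A piece is \emph{reduced} if no two of its vertices are comparable. A \emph{witness} for an edge $uv$ is a 4-hole $uvba$ with $u\not\preceq b$ and $v\not\preceq a$. An edge with no witness is \emph{free}.

\begin{theorem}\label{free}
Every reduced piece of a graph in $\C$ contains a free edge.
\end{theorem}
\begin{proof}
Let a piece $D$ of an edge $xy$ of $G$ be a counterexample with $|D|$ minimum and, subject to this, $|V(G)|+|E(G)|$ minimum. Then $D$ is a minimal piece and $G=G_D$. No vertex of $D$ dominates another vertex of $G$. We show in several steps that no vertex is dominated at all, and then apply Theorem~\ref{dec}.

\claim{1}{Neither $x$ nor $y$ is dominated.}
Suppose $y\preceq h$, where $h\in X$. An edge of $D\sm N(h)$ would lie in a piece of $xh$ properly contained in $D$. So $h$ is adjacent to all vertices of the other color. Hence $h$ lies in no witness for an edge of $D$, and deleting it does not change which vertices dominate a vertex of $D$. So $G\sm h$ is a smaller counterexample.

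\claim{2}{Every edge $pq$ with $q\in D$ has a piece $K_{pq}$ that contains all vertices of $G\sm N[pq]$ not dominated by $p$. If $p\in X$, then $y\in K_{pq}$.}
For $p\in D$ this is Lemma~\ref{piece}(i). Let $p\in X$. By Claim~1, $y$ lies in a piece $K_{pq}$. Suppose $pq$ has another piece $F$. Every such piece avoids $Y$, so it meets $X$ by the minimality of $D$. Thus all pieces of $pq$ see $x$. By (F2), a vertex of $N(q)\sm N(x)$ is seen by at most one of them. It is not seen by a one-vertex component, since $q$ would dominate that vertex.

Take $m\in F$ of the color of $x$; then $m\in D$. The component of $G\sm N[xp]$ containing $m$ consists of vertices of $F\sm X$ and vertices of $N(q)\sm N(x)$ seen by $F$. It lies in $D\sm q$ and contains the neighbors of $m$ in $D$. This contradicts the minimality of $D$.

\claim{3}{In a small domino with chord $uv$, where $u\in D$, and $v\in D$ or $a_1\in D$, the vertex $v$ dominates $a_1$ or $a_2$. In particular, no small domino has its chord in $D$.}
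Otherwise $K_{vu}$ sees $a_1$ and $a_2$, and by Lemma~\ref{piece}(iii), $u$ dominates another vertex.

\claim{4}{No vertex of $X\cup Y$ is the apex of a cone.}
Suppose $h\in X$ is, and use the notation of Section~\ref{s:pieces}. By Claim~2 and (C2), $K_{ha}$ sees every vertex of $L\cup\{x\}$. Put $Z=N(D')\cap W$, a subset of $X$. By (C1), Lemma~\ref{open} applies to the sets $D'\cup Z$, $L\cup\{x\}$ and $K_{ha}$, with $G'=G[D'\cup Z\cup L\cup\{x,h\}]$. It gives $G^*\in\C$, and shows:
\begin{itemize}
\item[$(\dagger)$] Two vertices of $W$ with a common neighbor in $D'$ have nested neighborhoods in $L\cup\{x\}$.
\end{itemize}
In $G^*$, the set $D'$ is a piece of $hx$. It is reduced, since its vertices in $W$ keep their neighbors and those in $Q$ all lose exactly $T$. As $G^*$ is smaller than $G$, some edge $sq$ of $D'$, with $s\in W$ and $q\in Q$, is free in $G^*$. Let $sqbp$ be a witness for it in $G$, and let $n\in N(s)\sm N(b)$.

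Suppose $b\in W$. Take $c\in N(q)\sm N(p)$. Then $c\in T$, as $sq$ is free in $G^*$. Take $n'\in N(b)\sm N(s)$, choosing $n'=x$ if $b\in Z$. By $(\dagger)$, $n\in Q$ or $n'\in Q$. In the first case $sq$ is the chord of a small domino with sides $nc$ and $pb$. In the second, $b\in D$, and $bq$ is the chord of one with sides $n'c$ and $ps$. Both contradict Claim~3. So $b\in T$.

Let $t$ be any vertex of $T$ that is adjacent to $p$ and does not dominate $s$. We show that $t$ dominates every $c\in N(q)\sm N(p)$. If $c\in T$, take $q'\in U\sm N(s)$ and apply Claim~3 to the domino with chord $qt$ and sides $sp$ and $cq'$. Suppose $c\in W$ and $c\not\preceq t$. The vertex $s$ has a neighbor in $L\sm N(t)$. Either $c$ has one too, or $c\in Z$, in which case $x$ is adjacent to $c$ and not to $s$. By $(\dagger)$, $s$ and $c$ have a common neighbor $m\in L\sm N(t)$. The domino with chord $sq$ and sides $mc$ and $pt$ then contradicts Claim~3.

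So every such $t$ lies outside $D$. In particular $b\in X$. Also, every vertex of $T\cap D$ is nonadjacent to $p$, and is therefore dominated by $b$.

The piece of $bx$ containing $s$ and $n$ meets $Y$, by the minimality of $D$. So there is a path $y\ldots n_0s_0q$ with interior in this piece. Then $s_0\in D$, and $n_0$ is not adjacent to $b$. Hence $s_0\notin T$ and $n_0\notin Q$, that is, $s_0\in W$ and $n_0\in L$. Apply Lemma~\ref{wheel} to the 4-hole $hqbx$ and the path $xy\ldots n_0s_0$. It says that the component of $G\sm N[hq]$ containing $y$ does not see $n_0$. But by (C1) this component contains $K_{ha}$, a contradiction.

\claim{5}{No vertex of $D$ is dominated.}
Suppose $w\in D$ and $w\preceq h\in X$. We first show that no other $u\in D$ with $u\preceq h$ shares a neighbor $v\in D$ with $w$. Otherwise, as $D$ is reduced, there is a path $n_1uvwn_2$. By Lemma~\ref{valley}, Claim~2 and the symmetry between $u$ and $w$, we may assume $n_1\le_h v$. So $n_1\in D$, and $n_1$ has a neighbor $z\notin N(v)$. Then $z\preceq h$, and $z\in X$ by Claim~4. Since $K_{hn_1}$ sees $x$, Lemma~\ref{valley} for the path $xzn_1uv$ gives $v\le_h n_1$. So $(v,n_1)$ is a cone, contrary to Claim~4.

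Deleting $w$ creates no new domination of a vertex $a\in D$, because $N(a)\sm N(a')=\{w\}$ would make $(a,a')$ a cone. In particular, no vertex of $D\sm w$ is dominated by $x$ or $y$ in $G\sm w$. So the components of $D\sm w$ are reduced pieces of $G\sm w$. By the previous paragraph, $h$ can replace $w$ in any witness for one of their edges. This gives a smaller counterexample.

\claim{6}{No vertex of $G$ is dominated.}
By Claims~1 and~5 and symmetry, suppose $w\preceq h$ with $w,h\in X$ distinct. By Claim~5, $h$ can replace $w$ in any witness for an edge of $D$. Since $G\sm w$ is not a counterexample, there are $v\in D$ and $v'$ with $N(v)\sm N(v')=\{w\}$. Let $u\in D$ be a neighbor of $v$. Then $hvuv'$ is a 4-hole. As $v'\not\preceq v$, there is a path $v'r\ldots w$ with interior in $K_{uv}$. If $r\in X$, then $xwvuv'r$ is a 6-hole. So $r\in D\cup\{y\}$. Thus $r$ is not dominated, and lies in $K_{hv}$. This piece sees $x\in N(w)\sm N(u)$, contrary to Lemma~\ref{wheel}.

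\claim{7}{For every edge $e$, the graph $G\sm N[e]$ has at most one component.}
By Claim~6 every such component is a piece. The claim holds for $xy$ and, by Claim~2, for edges meeting $D$. Let $e=xp$ with $p\in X$. Every piece of $e$ meets $D$, and sees $y$ by the minimality of $D$. By (F2), each vertex of the stable set $D\cap N[e]=D\cap N(p)$ is seen by at most one piece. As $D$ is connected, there is at most one piece. The edges at $y$ are symmetric.

It remains to consider $e=pq$ with $p\in X$ and $q\in Y$. Suppose it has at least two pieces. Each sees $x$ or $y$. The connected graph $G\sm N[xp]$ meets every piece, and its other vertices lie in the stable set $N(q)\sm N(x)$. So each piece $F$ sees a vertex $\rho_F\in N(q)\sm N(x)$ that another piece also sees. By (F2), at most one piece sees both $\rho_F$ and $x$. Define $\tau_F\in N(p)\sm N(y)$ symmetrically. Note that $\rho_F,\tau_F\in D$.

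Let $\mathcal X$ be the set of pieces that do not see $y$, and $\mathcal Y$ the set of those that do not see $x$. Both are nonempty. Draw arcs from each $F\in\mathcal X$ to the other pieces that see $\rho_F$; these lie in $\mathcal Y$. Draw arcs from each $F\in\mathcal Y$ to the other pieces that see $\tau_F$; these lie in $\mathcal X$. Take a shortest directed cycle $F_1F_1'F_2F_2'\ldots$, with $F_1\in\mathcal X$.

If it has length 2, then $\rho=\rho_{F_1}$ and $\tau=\tau_{F_1'}$ are adjacent by (F2). So $pq$ is the chord of a small domino with sides $xy$ and $\tau\rho$, and $F_1$ sees $x$ and $\tau$. By Lemma~\ref{small}, the claim fails for $px$ or $p\tau$, a contradiction.

Otherwise the sets $F_i\cup\{\rho_{F_i}\}\cup F_i'$, $i=1,2$, are anticomplete, as the cycle is shortest. They contain the sides of a big domino with chord $xy$. By Lemmas~\ref{big} and~\ref{sep}, the claim fails for an edge at $x$ or $y$, a contradiction. This proves Claim~7.

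\medskip
For every edge $e$, each vertex of $N(e)$ has a neighbor in $G\sm N[e]$, by Claim~6. Together with Claim~7 this has three consequences. First, $G$ is connected (take $e$ in $D$, where it has a witness). Second, $G$ has no small domino, by Lemma~\ref{small}. Third, no extended star $S=T\cup A\cup R$ is a cutset. To see this, let $z$ be its center, and let $z'$ be a neighbor of $z$, chosen in $A$ if $|T|\ge2$. Then $S\subseteq N[zz']$. If $z'\notin S$, then $S$ is a star, and $z'$ has a neighbor other than $z$, which lies outside $S$. So every vertex of $G\sm S$ is joined to $G\sm N[zz']$ in $G\sm S$.

The graph $G$ is not basic, since it has a 4-hole and no dominated vertex. It has no 6-hole, so by Theorem~\ref{dec} it has a 2-join. Choose a minimal side $V_1$ containing at most one of $x,y$. Lemma~\ref{2join} applies to the block $G_1$.

\claim{8}{$G_1$ has no extended star cutset.}
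Suppose $S=T\cup A\cup R$ is one, centered at $z$. Then $|T|,|A|\ge2$, so $T\cup A$ contains no interior vertex of the marker path. Hence the part of the marker path outside $S$ is connected, and $G_1\sm S$ has a component $C\subseteq V_1$. Form $S'$ from $S\cap V_1$ by adding $A_2$ if $\alpha\in S$ and $B_2$ if $\beta\in S$. Then $S'$ is an extended star of $G$ containing $N_G(C)$. It is not a cutset, so $V_2=A_2\cup B_2$ and $\alpha,\beta\in S$.

There is then an edge between $A_2$ and $B_2$, so $\alpha$ and $\beta$ have different colors. We may assume that $\alpha\in T$ and $\beta\in N(z)$. Hence $z\in B_1$, and $z$ has a neighbor $a\in A\subseteq A_1$. One of $A_2,B_2$ contains two vertices, and these are incomparable by Claim~6. So $G[V_2]$ has two anticomplete edges. They are the sides of a small domino with chord $za$, a contradiction. This proves Claim~8.

\medskip
By Theorem~\ref{dec}, $G_1$ is basic, since it has vertices of degree 2 and so is not $R_{10}$. The vertices $\alpha,\beta$ have degree at least 3. So the vertices of $A_1\cup B_1$ all have the same color and, as $G_1$ has no star cutset, degree exactly 2 in $G_1$. Also $G_1$ has no 4-hole, since two vertices of degree 2 with the same neighbors would give a star cutset.

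The set $A_2\cup B_2$ contains at most one of $x,y$, so we may assume that $B_2$ contains neither. Then $N[xy]\cap V_1$ consists of vertices of $A_1$ and at most one vertex of the other color. Distinct vertices of $B_1$ have distinct neighbors in $V_1$. So some $b\in B_1$ and its neighbor $m\in V_1$ both lie in $D$. A 4-hole of $G$ through $bm$ would give a 4-hole of $G_1$ through $\beta$. Hence $bm$ is free, a contradiction.
\end{proof}

\section{Balanceable graphs with no 6-hole}\label{s:main}

We can now prove the main result.

\begin{theorem}\label{main}
Let $G$ be a balanceable graph with no 6-hole, and let $xy$ be an edge of $G$. Then every component of $G\sm N[xy]$ with at least two vertices contains an edge that is not the unique chord of a cycle of $G$.
\end{theorem}
\begin{proof}
Over all $G\in\C$, choose a piece $D$, say of $xy$, with all its edges bad and with $|D|$ minimum. Then $D$ is a minimal piece. No two vertices of $D$ have the same neighborhood. Indeed, no domino contains two such vertices, so one of them could be deleted. We shall construct a counterexample to Theorem~\ref{free}.

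\claim{1}{No vertex of $D$ is the apex of a cone.}
Otherwise choose such an apex $h$ of minimum degree, and use the notation of Section~\ref{s:pieces}. Here $W\subseteq D$. By Lemma~\ref{piece}(i) and (C2), $K_{ha}$ sees every vertex of $L$. By (C1), Lemma~\ref{open} applies to $D'$, $L$ and $K_{ha}$, with $G'=G\sm(T\sm\{h\})$, and gives $G^*\in\C$. Attach a pendant edge to $h$ in $G^*$. Then $D'\subseteq D\sm h$ is a piece of this edge, so some edge $sq$ of $D'$, with $s\in W$ and $q\in Q$, is good in $G^*$.

Let $s'q'$ be a low edge of $D$ with $s'\preceq s$ and $q'\preceq q$. Then $s'\in W\cap D'$, and $q'\in D'$ by (C2). Both dominations persist in $G^*$. So by Lemma~\ref{mono} we may assume that $sq$ is low.

Take a domino of $G$ with chord $sq$, where $a_i\in N(s)$ and $b_i\in N(q)$. It is not a domino of $G^*$, so we may assume $b_1\in T$. By Lemma~\ref{low}, $N(b_1)\cap N(b_2)\subseteq N(s)$. As $s$ is not complete to $U$, we get $b_2\in W$. The vertex $b_2$ has a neighbor outside $N(s)$. This neighbor is not adjacent to $b_1$, so it lies in $L$. By the last statement of Lemma~\ref{open}, $N(s)\cap L\subseteq N(b_2)$. Hence $a_1\in Q$, and $a_1$ is adjacent to $b_1$. Since $a_2$ is not adjacent to $b_1$, it lies in $L$ and is adjacent to $b_2$. So the domino is small.

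By (C1), $s$ has smaller degree than $h$, so $(a_i,q)$ is not a cone with apex $s$. As $a_i\not\preceq q$, Lemma~\ref{piece}(i) shows that $K_{sq}$ sees $a_1$ and $a_2$. By Lemma~\ref{piece}(iii), $s$ dominates $b_1$ or $b_2$, a contradiction.

\claim{2}{If $uv$ is an edge of $D$, then $K_{uv}$ sees every $a\in N(u)$ with $a\not\preceq v$. In a small domino with chord $uv$, one of $a_1,a_2,b_1,b_2$ is dominated by $u$ or $v$.}
The first statement follows from Claim~1 and Lemma~\ref{piece}(i). The second then follows from Lemma~\ref{piece}(iii).

\claim{3}{If $w,w'\preceq h\in D$ and $w,w'$ have a common neighbor $n\in D$, then $w$ and $w'$ are comparable.}
Otherwise, by Claim~2, $w$ has a neighbor $n_1\in K_{nw'}$ and $w'$ has a neighbor $n_2\in K_{nw}$. Neither is dominated by $n$. So $K_{hn}$ sees both, contrary to Lemma~\ref{valley}.

\medskip
Let $M$ be the set of vertices of $G_D$ that are not dominated by another vertex lying in $D$. For each vertex $p$ of $G_D$ choose $\hat p\in M$ with $p\preceq\hat p$, so that $\hat p=p$ if $p\in M$, and $p,\hat p\in D$ otherwise.

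\claim{4}{If $a\in D$, $a'\in V(G_D)$ and $N(a)\cap M\subseteq N(a')$, then $a$ and $a'$ are comparable.}
Take a counterexample with $a$ of minimum degree. Let $J$ be the set of vertices of $G_D$ that are complete to $N(a)\cap M$ and not dominated by $a$; so $a'\in J$. Choose $s\in N(a)\sm N(a')$ with $|N(s)\cap J|$ minimum and, subject to this, of minimum degree. Then $s\in D\sm M$, and the choices of $a$ and $s$ make $sa$ low.

By Lemma~\ref{low}, $sa$ is the chord of a domino with a short side $pb$, where $p\in N(s)$ and $b\in N(a)$. Let $c$ be the neighbor of $a$ on the other side. Then $p\not\preceq a$, and $s,b,c$ are pairwise incomparable. By Claim~3, no vertex of $D$ dominates two of $s,b,c$.

Suppose $p\notin J$. Then some $c^*\in N(a)\cap M$ is nonadjacent to $p$. Every $m\in M\cap D$ adjacent to $a$ and $p$ dominates $s$, by Claim~2 for the domino with chord $am$ and sides $sp$ and $c^*a'$. So neither $\hat b$ nor $\hat c$ is such a vertex $m$. It follows that $b\in M$ and that $\hat c$ is not adjacent to $p$. Rerouting the second side through $\hat c$ gives a domino with chord $sa$ whose sides end at $b$ and $\hat c$. Both are adjacent to $a'\notin N(s)$, contrary to Lemma~\ref{low}.

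So $p\in J$. Then $c$ has a neighbor $a''\in J\sm N(s)$. Indeed, this is clear if $c$ is adjacent to $a'$. Otherwise it follows from the choice of $s$, since $p\in N(s)\sm N(c)$. By Lemma~\ref{low}, $b$ is not adjacent to $a''$, so $b\notin M$ and $\hat b\in D$. By Claim~2 for the domino with chord $a\hat b$ and sides $sp$ and $ca''$, the vertex $\hat b$ dominates $s$ or $c$, a contradiction. This proves Claim~4.

\medskip
If $uv$ is an edge of $D$, then $\hat u\hat v$ is an edge of $D\cap M$. So some component $D_1$ of $G[D\cap M]$ is a piece of $xy$ in $G[M]$. By Claim~4 it is reduced.

Let $u_0v_0$ be an edge of $D_1$, and let $uv$ be a low edge with $u\preceq u_0$ and $v\preceq v_0$. Since $uv$ is bad, Lemma~\ref{low} gives a 4-hole $uvba$ in which $u,b$ are incomparable and $v,a$ are incomparable. By Claim~3, $\hat b\neq u_0$ and $\hat a\ne v_0$. So $u_0v_0\hat b\hat a$ is a 4-hole of $G[M]$.

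Suppose $\hat b$ dominates $u_0$ in $G[M]$. By Claim~4 and the definition of $M$, we have $u_0\preceq\hat b$ in $G$ and $\hat b\notin D$. Then $\hat b=b$ and $u\preceq b$, a contradiction. Symmetrically, $\hat a$ does not dominate $v_0$ in $G[M]$. So no edge of $D_1$ is free in $G[M]$, contrary to Theorem~\ref{free}.
\end{proof}

\begin{corollary}\label{main-cor}
Every balanceable graph with no 6-hole and at least one edge has an edge that is not the unique chord of a cycle. In particular, Conjecture~\ref{cr} holds.
\end{corollary}
\begin{proof}
Add a new component consisting of one edge $xy$, and apply Theorem~\ref{main}.
\end{proof}

\begin{corollary}
The ones of a balanced $0,1$ matrix can be changed to zeros, one at a time, so that every intermediate matrix is balanced.
\end{corollary}
\begin{proof}
Deleting a good edge creates no new hole, so Corollary~\ref{main-cor} can be applied repeatedly.
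\end{proof}

\section{Balanceable graphs with 6-holes}

\begin{theorem}\label{counter}
Conjecture~\ref{ccv} is false.
\end{theorem}
\begin{proof}
Take a cycle of length 6 with one chord $e$ joining opposite vertices. Glue a separate copy of $R_{10}$ along each of the six edges of the cycle. The ends of each glued edge form a clique cutset, so every hole lies in one of the seven parts. Give weight $+1$ to the seven original edges. Each copy of $R_{10}$ has a suitable weighting in which its glued edge has weight $+1$, since reversing all signs at a vertex preserves the weights of holes modulo 4. So the graph is balanceable, and each of its edges is the unique chord of a cycle. As $R_{10}$ is 3-connected, every copy of it lies in one part. Hence $e$ belongs to no $R_{10}$.
\end{proof}

A natural repair of Conjecture~\ref{ccv} is that every balanceable graph with at least one edge and no induced $R_{10}$ has a good edge. Corollary~\ref{main-cor} proves this when there is no 6-hole, and~\cite{arttv} proves it when there is no 4-hole or the maximum degree is at most 3. We leave the general case open.

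\end{document}
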